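\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\renewcommand{\S}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Herm}{\mathcal{H}}
\newcommand{\x}{\mathbf{x}}
\DeclareMathOperator{\tr}{tr}

\title[A sharp bound for the second Jacobi eigenvalue]{A sharp bound for the second eigenvalue of the Jacobi operator on surfaces of higher genus in spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 58J50, 53C42; Secondary 35P15, 14H55.}


\keywords{Jacobi operator, second eigenvalue, Willmore energy, nonorientable surfaces, osculating flags.}

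\begin{document}

\begin{abstract}
Batista, Cavalcante, Mendes and Nunes proved that the second eigenvalue of the Jacobi operator of a closed surface with nonpositive Euler characteristic in $\S^n$ is at most $-2$. We show that it is less than $-4$ for every orientable surface of genus at least four and every nonorientable surface with Euler characteristic at most $-7$. The constant $-4$ is optimal for each of these surfaces and each $n\ge5$. We also improve the bound $-2$ for the eight remaining surfaces with negative Euler characteristic.
\end{abstract}

\maketitle

\section{Introduction}

The low eigenvalues of the Jacobi operator of a submanifold reflect both its curvature and its topology. For a closed surface $\Sigma$ immersed in the unit sphere $\S^n$, with second fundamental form $\sigma$, we consider the scalar Jacobi operator
\[
L=-\Delta-|\sigma|^2-2
\]
and its eigenvalues $\lambda_1(L)<\lambda_2(L)\le\cdots$. All surfaces in this paper are connected, and they are not assumed to be minimal. We ask how large $\lambda_2(L)$ can be when the topology of $\Sigma$ is prescribed.

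Harrell and Loss \cite{HL} showed that round spheres maximize the second eigenvalue of the corresponding operator among closed hypersurfaces of Euclidean space. El Soufi and Ilias \cite{EI} treated submanifolds of all simply connected space forms. In our setting their result is $\lambda_2(L)\le0$, with equality only for round spheres. Topology entered with the work of Mendes \cite{Mendes}, who proved that $\lambda_2(L)\le-2$ for orientable surfaces of positive genus in $\S^3$.

Batista, Cavalcante, Mendes and Nunes \cite[Theorem 1]{BCMN} obtained the bound $\lambda_2(L)\le-2$ in every codimension for all surfaces with $\chi(\Sigma)\le0$, and showed that only the Clifford torus and the equilateral torus attain it. Their argument gives $\lambda_2(L)\le-2+4\pi\chi(\Sigma)/|\Sigma|$, where $|\Sigma|$ is the area. Since the area can be arbitrarily large, this yields no better constant when $\chi(\Sigma)<0$. Related estimates in other ambient spaces have since been found by Batista and Mendes \cite{BM1,BM2,BM3}.

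Our first theorem replaces $-2$ by $-4$ for all but finitely many surfaces.

\begin{maintheorem}\label{theorem1}
Let $\Sigma$ be a closed surface immersed in $\S^n$. Suppose that $\Sigma$ is orientable of genus at least $4$, or nonorientable with $\chi(\Sigma)\le-7$. Then
\[
\lambda_2(L)<-4.
\]
\end{maintheorem}

One might expect the best constant to keep decreasing as the genus grows. The second theorem shows that it does not.

\begin{maintheorem}\label{theorem2}
Let $\Sigma$ be any closed surface, let $n\ge5$, and let $\varepsilon>0$. There is a full embedding of $\Sigma$ in $\S^n$ with $|\sigma|^2<2+\varepsilon$ everywhere, and hence with $\lambda_2(L)>-4-\varepsilon$.

Consequently, for each surface in Theorem \ref{theorem1} and each $n\ge5$, the supremum of $\lambda_2(L)$ over all immersions in $\S^n$ equals $-4$, and it is not attained.
\end{maintheorem}

Here \emph{full} means that the image lies in no great hypersphere. The other surfaces with negative Euler characteristic are covered by the next result.

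\begin{maintheorem}\label{theorem3}
Let $\Sigma$ be a closed surface immersed in $\S^n$, with Euler characteristic $-6\le\chi\le-1$. Then
\[
\lambda_2(L)\le-2-\frac{15|\chi|}{4(7+|\chi|)}.
\]
If $\Sigma$ is orientable of genus two, then $\lambda_2(L)\le-3$.
\end{maintheorem}

In particular, $\lambda_2(L)\le-79/32$ whenever $\chi(\Sigma)<0$. Theorems \ref{theorem1} and \ref{theorem3} follow from stronger inequalities involving the Willmore energy (see Theorem \ref{theoremW}).

To prove Theorem \ref{theorem1} we need a balanced map from $\Sigma$ to a sphere with Dirichlet integral at most $4\pi|\chi(\Sigma)|$. We build it from the conformal structure of $\Sigma$, whereas the test maps of \cite{BCMN} come from the immersion. On orientable surfaces of genus at least four, the meromorphic functions used by Yang and Yau \cite{YY} have this property. The same count underlies the genus bound for minimal surfaces of index one, see Ros \cite{Ros06}. On nonorientable surfaces the analogous estimate of Karpukhin \cite{K16} has the constant $16\pi\lfloor(|\chi|+4)/2\rfloor$, which is too large for every $\chi$.

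We therefore use the whole osculating flag of a holomorphic curve defined on a double cover of $\Sigma$, and we descend to $\Sigma$ by means of a matrix square root. This builds on the projective test maps of Bourguignon, Li and Yau \cite{BLY}. Ros \cite{Ros22,Ros23} and Karpukhin and Vinokurov \cite{KV} refined those maps using the tangent lines of the curve, and Caniato \cite{Caniato} recently applied projective test maps to Schr\"odinger operators on orientable surfaces.

\begin{remark}
Together with \cite{BCMN}, these results determine the best upper bound for $\lambda_2(L)$, valid in all codimensions, for every closed surface with $\chi\le0$ except nine. The exceptions are the orientable surfaces of genus two and three and the nonorientable surfaces with $-6\le\chi\le0$. For them we show that the best constant is at least $-4$, but we do not determine it. We also make no claim that $-4$ is optimal in $\S^3$ or $\S^4$.
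\end{remark}

{\bf Outline of the paper.}
Section \ref{pre} collects facts about test functions, osculating flags and Hermitian matrices. In Section \ref{schrodinger} we construct the test maps and estimate the second eigenvalue of an arbitrary Schr\"odinger operator. Section \ref{spheres} contains the proofs of Theorems \ref{theorem1} and \ref{theorem3}. The examples that prove Theorem \ref{theorem2} are given in Section \ref{exa}.

\section{Preliminaries}\label{pre}

\subsection{Sphere-valued test functions}

We write $dv$ for the Riemannian measure, so no orientation is needed. The following standard lemma is the principle behind \cite{Hersch,LY,EI}.

\begin{lemma}\label{lem:test}
Let $\Sigma$ be a closed Riemannian surface, let $q\in C^\infty(\Sigma)$, and let $\varphi>0$ be a first eigenfunction of $-\Delta+q$. Let $u$ be a smooth map from $\Sigma$ to the unit sphere of a Euclidean space with $\int_\Sigma\varphi u\,dv=0$. Then $\lambda_2=\lambda_2(-\Delta+q)$ satisfies
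\[
\lambda_2|\Sigma|\le\int_\Sigma|\nabla u|^2\,dv+\int_\Sigma q\,dv.
\]
If equality holds, then $(-\Delta+q)u=\lambda_2u$.
\end{lemma}

\begin{proof}
Each coordinate $u_j$ is orthogonal to $\varphi$. Hence $\lambda_2\int u_j^2\le\int(|\nabla u_j|^2+qu_j^2)$, with equality only if $(-\Delta+q)u_j=\lambda_2u_j$. Sum over $j$.
\end{proof}

\subsection{Osculating flags of holomorphic curves}\label{flags}

The material here is classical, see \cite[Chapter 2, Section 4]{GH}. We use the Hilbert--Schmidt norm $|T|^2=\tr(T^*T)$ on matrices. Let $\Herm$ be the Euclidean space of Hermitian $N\times N$ matrices, with $\langle A,B\rangle=\tr(AB)$, and let $\Herm_0$ be the subspace of traceless ones.

Let $X$ be a compact Riemann surface of genus $\gamma$ with a conformal metric, and let $N\ge\gamma+2$. Take a holomorphic line bundle $E$ of degree $d=N+\gamma-1$. By the Riemann--Roch theorem its holomorphic sections form a space of dimension $N$. Let $f=(f_1,\dots,f_N)$ be a basis. For $1\le k\le N$, the local expressions
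\[
f\wedge f'\wedge\dots\wedge f^{(k-1)}
\]
define a holomorphic section of $E^k\otimes K_X^{k(k-1)/2}\otimes\Lambda^k\CC^N$, where $K_X$ is the canonical bundle. This section is not identically zero, because linearly independent holomorphic functions have a nontrivial Wronskian. Dividing out its zeros, we see that $V_k=\operatorname{span}\{f,\dots,f^{(k-1)}\}$ extends to a holomorphic map from $X$ to the Grassmannian of $k$-planes in $\CC^N$. Its degree $d_k$ in the Pl\"ucker embedding satisfies
\begin{equation}\label{eq:degree}
d_k\le kd+k(k-1)(\gamma-1)=k\big(N+k(\gamma-1)\big).
\end{equation}
At every point we obtain a flag $0=V_0\subset V_1\subset\dots\subset V_N=\CC^N$. Let $P_k:X\to\Herm$ be the orthogonal projection onto $V_k$, which is a smooth map.

\begin{lemma}\label{lem:flags}
The following hold for $1\le k,l\le N-1$:
\begin{itemize}
\item[(i)] $\langle\nabla P_k,\nabla P_l\rangle=0$ if $k\ne l$;
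\item[(ii)] $\int_X|\nabla P_k|^2\,dv=4\pi d_k$;
\item[(iii)] if $S\subset\CC^N$ is a $k$-plane, then $V_k(p)\cap S^\perp=0$ for all but finitely many $p\in X$.
\end{itemize}
\end{lemma}

\begin{proof}
For a tangent vector $w$ we have $dP_k(w)=T+T^*$, where $T$ vanishes on $V_k^\perp$ and $Ts=(I-P_k)\partial_ws$ for every local section $s$ of $V_k$. Outside a finite set, $f,\dots,f^{(N-1)}$ is a basis of $\CC^N$. At such points $T$ vanishes on $V_{k-1}$ and takes values in $V_{k+1}\cap V_k^\perp$. So, in a unitary basis adapted to the flag, only the entries $(k,k+1)$ and $(k+1,k)$ of $dP_k(w)$ can be nonzero. This proves (i) outside a finite set, and hence everywhere.

Normalize the Fubini--Study metric so that a projective line has area $\pi$. Then $|T|$ is the length of the image of $w$ under the Pl\"ucker curve of $V_k$. This curve is weakly conformal and $|dP_k(w)|^2=2|T|^2$, so $|\nabla P_k|^2$ is four times its Jacobian. Its area is $\pi d_k$, which gives (ii).

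The components of $f$ along a unitary basis of $S$ are $k$ linearly independent sections of $E$. Assertion (iii) holds away from the zeros of their Wronskian.
\end{proof}

\subsection{Two inequalities for Hermitian matrices}

Part (ii) of the next lemma is a form of the Wigner--Yanase concavity theorem \cite{WY}. We include a proof.

\begin{lemma}\label{lem:matrix}
Let $A,B\in\Herm$ be positive definite and let $C=(A^2+B^2)^{1/2}$.
\begin{itemize}
\item[(i)] We have $\tr C\le\tr A+\tr B$.
\item[(ii)] If $A$ and $B$ depend smoothly on a real parameter, then $|C'|^2\le|A'|^2+|B'|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The square root is operator monotone, so $C\ge A$ and $C\ge B$. Thus $C^{-1}\le A^{-1}$ and $C^{-1}\le B^{-1}$, and
\[
\tr C=\tr(AC^{-1}A)+\tr(BC^{-1}B)\le\tr A+\tr B.
\]

For (ii) we first show that
\begin{equation}\label{eq:WY}
\tr(AYAY)+\tr(BYBY)\le\tr(CYCY)\qquad\text{for all }Y\in\Herm.
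\end{equation}
The right side is a positive definite quadratic form in $Y$. Let $\kappa$ be the maximum of the quotient of the left side by the right side. A maximizer $Y\ne0$ satisfies $AYA+BYB=\kappa\,CYC$. Put $a=C^{-1}A$, $b=C^{-1}B$ and $T=YC$. Then $aTa+bTb=\kappa T$ and $aa^*+bb^*=I$. The last identity gives $|Ma|^2+|Mb|^2=|M|^2$ for every matrix $M$. By the Cauchy--Schwarz inequality,
\[
\kappa|T|^2=\tr(T^*aTa)+\tr(T^*bTb)\le|T^*a||Ta|+|T^*b||Tb|\le|T|^2.
\]
Hence $\kappa\le1$, which is \eqref{eq:WY}.

Since $|AY+YA|^2=2\tr(A^2Y^2)+2\tr(AYAY)$, it follows that
\[
|AY+YA|^2+|BY+YB|^2\le|CY+YC|^2.
\]
As $C$ is positive definite, there is $Y\in\Herm$ with $CY+YC=C'$. Differentiating $C^2=A^2+B^2$, we find
\begin{align*}
|C'|^2=\langle CC'+C'C,Y\rangle
&=\langle A',AY+YA\rangle+\langle B',BY+YB\rangle\\
&\le\big(|A'|^2+|B'|^2\big)^{1/2}|C'|.\qedhere
\end{align*}
\end{proof}

\section{The second eigenvalue of Schr\"odinger operators on surfaces with nonpositive Euler characteristic}\label{schrodinger}

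In this section $\Sigma$ is a closed Riemannian surface, orientable or not, with Euler characteristic $\chi\le0$.

\subsection{Balanced maps of small energy}

We balance the test maps by projective transformations, following \cite{BLY,Ros23}. For the balancing of measures on flag manifolds, see also Biliotti and Ghigi \cite{BG}.

\begin{proposition}\label{prop:balanced}
Let $\varphi$ be a positive continuous function on $\Sigma$. Let $N\ge|\chi|+3$, and let $c_1>\dots>c_N>0$ satisfy
\[
\rho:=2\sum_{k=1}^Nc_k^2-\frac4N\Big(\sum_{k=1}^Nc_k\Big)^2>0.
\]
Then there is a smooth map $u$ from $\Sigma$ to the unit sphere of $\Herm_0$ such that $\int_\Sigma\varphi u\,dv=0$ and
\begin{equation}\label{eq:energy}
\int_\Sigma|\nabla u|^2\,dv\le\frac{4\pi}{\rho}\sum_{k=1}^{N-1}(c_k-c_{k+1})^2\,k\,(N+k|\chi|).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a family of maps.}
Let $X\to\Sigma$ be a connected orientable double cover, with the pullback metric and deck involution $\tau$. We take the orientation cover if $\Sigma$ is nonorientable. If $\Sigma$ is orientable we take any connected double cover, which exists because the genus is positive. Then $X$ is a Riemann surface of genus $\gamma=|\chi|+1$. Fix $f$ and $V_k$ as in Section \ref{flags}.

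For $Z\in\Herm_0$, the components of $e^Zf$ form another basis of sections, whose osculating spaces are $e^ZV_k$. Let $P_k^Z$ be the corresponding projections and set
\[
\Phi_Z=c_NI+\sum_{k=1}^{N-1}(c_k-c_{k+1})P_k^Z:X\to\Herm.
\]
At every point $\Phi_Z$ has eigenvalues $c_1,\dots,c_N$, and the eigenvectors of the $k$ largest ones span $e^ZV_k$. By Lemma \ref{lem:flags} and \eqref{eq:degree},
\begin{equation}\label{eq:Phi}
\int_X|\nabla\Phi_Z|^2\,dv\le4\pi\sum_{k=1}^{N-1}(c_k-c_{k+1})^2\,k\,(N+k|\chi|).
\end{equation}

The map
\[
\Psi_Z=\big(\Phi_Z^2+(\Phi_Z\circ\tau)^2\big)^{1/2}
\]
is smooth and $\tau$-invariant, so it descends to $\Sigma$. Since $\tau$ is an isometry, Lemma \ref{lem:matrix}(ii) gives
\begin{equation}\label{eq:Psi}
\int_\Sigma|\nabla\Psi_Z|^2\,dv\le\frac12\int_X\big(|\nabla\Phi_Z|^2+|\nabla(\Phi_Z\circ\tau)|^2\big)\,dv=\int_X|\nabla\Phi_Z|^2\,dv.
\end{equation}
We have $|\Psi_Z|^2=2\sum c_k^2$, and $0<\tr\Psi_Z\le2\sum c_k$ by Lemma \ref{lem:matrix}(i). Hence the traceless part $\Psi_Z^0$ of $\Psi_Z$ satisfies
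\begin{equation}\label{eq:norm}
\rho\le|\Psi_Z^0|^2=|\Psi_Z|^2-\frac1N(\tr\Psi_Z)^2\le2\sum_{k=1}^Nc_k^2.
\end{equation}
Thus $u_Z=\Psi_Z^0/|\Psi_Z^0|$ is smooth and depends continuously on $Z$. Moreover,
\[
|\nabla u_Z|^2\le\frac{|\nabla\Psi_Z^0|^2}{|\Psi_Z^0|^2}\le\frac1\rho|\nabla\Psi_Z|^2.
\]
By \eqref{eq:Phi} and \eqref{eq:Psi}, every $u_Z$ satisfies \eqref{eq:energy}.

\smallskip
\emph{Step 2: balancing.}
Consider the continuous map $G:\Herm_0\to\Herm_0$ given by $G(Z)=\int_\Sigma\varphi u_Z\,dv$. We claim that $\langle G(Z),Z\rangle>0$ whenever $|Z|$ is large enough. Brouwer's theorem then gives a zero of $G$ and completes the proof.

Suppose instead that $|Z_i|\to\infty$ and $\langle G(Z_i),Z_i\rangle\le0$. Write $Z_i=U_iD_iU_i^*$, with $U_i$ unitary and $D_i$ diagonal with nonincreasing entries. After passing to a subsequence,
\[
U_i\to U,\qquad D_i/|Z_i|\to D=\operatorname{diag}(z_1,\dots,z_N),
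\]
so $Z_i/|Z_i|\to Z_\infty=UDU^*$. Since $D$ is traceless and nonzero, the set $J=\{k:z_k>z_{k+1}\}$ is nonempty. Let $S_k=U(\CC^k\times\{0\})$, and let $\Pi_k$ be the orthogonal projection onto $S_k$. Then
\begin{equation}\label{eq:Z}
Z_\infty=\sum_{k\in J}(z_k-z_{k+1})\Big(\Pi_k-\frac kNI\Big).
\end{equation}

Let $k\in J$ and suppose that $V_k(p)\cap S_k^\perp=0$. For large $i$, the plane $U_i^*V_k(p)$ is the graph of a linear map $\CC^k\to\CC^{N-k}$, and these maps are uniformly bounded. Applying $e^{D_i}$ to the graph multiplies each matrix entry of the map by a positive factor which is at most $\exp\big((D_i)_{k+1,k+1}-(D_i)_{kk}\big)$. This quantity tends to zero, so $e^{Z_i}V_k(p)\to S_k$. By Lemma \ref{lem:flags}(iii), for all $p$ outside a finite set we therefore have
\[
e^{Z_i}V_k(p)\to S_k\quad\text{and}\quad e^{Z_i}V_k(\tau p)\to S_k\qquad\text{for every }k\in J.
\]

Fix such a point $p$, and consider any subsequence along which the complete flags at $p$ and $\tau p$ converge. Let $A$ and $B$ be the limits of $\Phi_{Z_i}(p)$ and $\Phi_{Z_i}(\tau p)$. For $k\in J$, both matrices preserve $S_k$, with eigenvalues $c_1,\dots,c_k$ on $S_k$ and $c_{k+1},\dots,c_N$ on $S_k^\perp$. Hence the limit $C=(A^2+B^2)^{1/2}$ of $\Psi_{Z_i}(p)$ preserves $S_k$, with $C\ge\sqrt2\,c_k$ on $S_k$ and $C\le\sqrt2\,c_{k+1}$ on $S_k^\perp$. It follows that
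\begin{align*}
\Big\langle C,\Pi_k-\frac kNI\Big\rangle
&=\frac{N-k}{N}\tr\big(C|_{S_k}\big)-\frac kN\tr\big(C|_{S_k^\perp}\big)\\
&\ge\sqrt2\,\frac{k(N-k)}N(c_k-c_{k+1})>0.
\end{align*}
This lower bound depends neither on $p$ nor on the subsequence. By \eqref{eq:norm}, \eqref{eq:Z} and the compactness of the flag manifold, there is $\delta>0$ such that
\[
\liminf_{i\to\infty}\big\langle u_{Z_i},Z_i/|Z_i|\big\rangle\ge\delta
\]
almost everywhere on $\Sigma$. These functions are bounded below by $-1$, so Fatou's lemma gives $\langle G(Z_i),Z_i\rangle>0$ for large $i$. This is a contradiction.
\end{proof}

\subsection{Eigenvalue estimate via the Euler characteristic}

We now let $N\to\infty$ and choose the numbers $c_k$.

\begin{theorem}\label{theoremS}
Let $\Sigma$ be a closed Riemannian surface with Euler characteristic $\chi\le0$, and let $q\in C^\infty(\Sigma)$. Then
\begin{equation}\label{eq:S1}
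\lambda_2(-\Delta+q)|\Sigma|\le\frac{32\pi}{15}(7+|\chi|)+\int_\Sigma q\,dv.
\end{equation}
If $\chi\le-7$, then
\begin{equation}\label{eq:S2}
\lambda_2(-\Delta+q)|\Sigma|<2\pi(7+|\chi|)+\int_\Sigma q\,dv.
\end{equation}
\end{theorem}

\begin{proof}
Let $F\in C^1([0,1])$ be strictly decreasing with $F(1)=0$, and extend it by zero to $[1,2]$. Set
\begin{gather*}
\alpha=\int_0^1sF'(s)^2\,ds,\qquad\beta=\frac12\int_0^1s^2F'(s)^2\,ds,\\
\nu=\int_0^1F^2\,ds-\Big(\int_0^1F\,ds\Big)^2>0.
\end{gather*}
Take $N=2m$ and $c_k=F(k/m)$. By the convergence of Riemann sums, as $m\to\infty$ we have $\rho/m\to2\nu$ and
\[
\frac1m\sum_{k=1}^{N-1}(c_k-c_{k+1})^2k(N+k|\chi|)\to\int_0^1F'(s)^2s(2+|\chi|s)\,ds=2(\alpha+|\chi|\beta).
\]
For $m$ large and $\eta>0$ small, the numbers $c_k+\eta(N+1-k)$ satisfy the hypotheses of Proposition \ref{prop:balanced}. Apply it with $\varphi$ a positive first eigenfunction of $-\Delta+q$, and use Lemma \ref{lem:test}. Letting first $\eta\to0$ and then $m\to\infty$, we obtain
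\begin{equation}\label{eq:F}
\lambda_2(-\Delta+q)|\Sigma|\le4\pi\,\frac{\alpha+|\chi|\beta}{\nu}+\int_\Sigma q\,dv.
\end{equation}

Write $y=1-s$, so that
\[
\int_0^1sy^j\,ds=\frac1{(j+1)(j+2)},\qquad\frac12\int_0^1s^2y^j\,ds=\frac1{(j+1)(j+2)(j+3)}.
\]
For $F=y^3$ we get $\alpha=3/10$, $\beta=3/70$ and $\nu=9/112$, and \eqref{eq:F} becomes \eqref{eq:S1}.

For \eqref{eq:S2} take $F=y^2+3y^4+2y^{10}$. Then $\int_0^1F\,ds=184/165$ and
\begin{align*}
(F')^2&=4y^2+48y^4+144y^6+80y^{10}+480y^{12}+400y^{18},\\
F^2&=y^4+6y^6+9y^8+4y^{12}+12y^{14}+4y^{20}.
\end{align*}
Therefore
\begin{align*}
\alpha&=\frac13+\frac85+\frac{18}7+\frac{20}{33}+\frac{240}{91}+\frac{20}{19}<8.801,\\
\beta&=\frac1{15}+\frac8{35}+\frac27+\frac{20}{429}+\frac{16}{91}+\frac{20}{399}<0.8536,\\
\nu&=\frac15+\frac67+1+\frac4{13}+\frac45+\frac4{21}-\Big(\frac{184}{165}\Big)^2>2.1117.
\end{align*}
In particular, $\alpha+7\beta<14.7762<14.7819<7\nu$ and $\beta<\nu/2$. For $|\chi|\ge7$ this gives
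\[
\alpha+|\chi|\beta<7\nu+(|\chi|-7)\frac\nu2=(7+|\chi|)\frac\nu2,
\]
and \eqref{eq:S2} follows from \eqref{eq:F}.
\end{proof}

\section{Spectral estimates for surfaces with negative Euler characteristic in spheres}\label{spheres}

Let $\Sigma$ be a closed surface immersed in $\S^n$, with Gaussian curvature $K$ and mean curvature vector $\vec H=\frac12\tr\sigma$. Its Willmore energy is
\[
\W(\Sigma)=\int_\Sigma\big(1+|\vec H|^2\big)\,dv\ge|\Sigma|.
\]

\subsection{Two known results}

The first result is the inequality behind the bound $-2$. It is stated in \cite{BCMN} for full immersions. This is no restriction, since $L$ and $\W$ do not change when we pass to the smallest great sphere containing $\Sigma$. We use it only for Theorem \ref{theorem3}.

\begin{theorem}[{Batista--Cavalcante--Mendes--Nunes, \cite[Theorem 3.3]{BCMN}}]\label{thm:BCMN}
Every closed surface $\Sigma$ immersed in $\S^n$ satisfies
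\[
\lambda_2(L)|\Sigma|\le-2\W(\Sigma)+4\pi\chi(\Sigma).
\]
\end{theorem}

The second result serves only to make the inequality strict in genus four. It is a case of \cite[Proposition 3.1]{K19}, and it goes back to the argument of \cite[Theorem 14]{Ros06}.

\begin{theorem}[Ros, Karpukhin]\label{thm:RK}
Let $\Sigma$ be a compact Riemann surface of genus four with a conformal metric, and let $u:\Sigma\to\S^2$ be holomorphic of degree three. Then $-\Delta-|\nabla u|^2$ has at least two negative eigenvalues.
\end{theorem}

\subsection{Inequalities involving the Willmore energy}

Since $\W(\Sigma)\ge|\Sigma|$, the next theorem implies Theorems \ref{theorem1} and \ref{theorem3}. Note that an orientable surface of genus at least five has $\chi\le-8$.

\begin{theorem}\label{theoremW}
Let $\Sigma$ be a closed surface immersed in $\S^n$, with Euler characteristic $\chi<0$.
\begin{enumerate}
\item If $\chi\le-7$, then $\lambda_2(L)|\Sigma|<-4\W(\Sigma)-2\pi(|\chi|-7)$.
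\item If $\Sigma$ is orientable of genus four, then $\lambda_2(L)|\Sigma|<-4\W(\Sigma)$.
\item If $\chi\ge-6$, then
\[
\lambda_2(L)|\Sigma|\le-\Big(2+\frac{15|\chi|}{4(7+|\chi|)}\Big)\W(\Sigma).
\]
\item If $\Sigma$ is orientable of genus two, then $\lambda_2(L)|\Sigma|\le-3\W(\Sigma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the Gauss equation, $L=-\Delta+q$ with
\[
q=-|\sigma|^2-2=2K-4\big(1+|\vec H|^2\big).
\]
The Gauss--Bonnet theorem gives
\begin{equation}\label{eq:q}
\int_\Sigma q\,dv=-4\pi|\chi|-4\W(\Sigma).
\end{equation}
Substituting this into \eqref{eq:S2} proves (1).

Suppose next that $\Sigma$ is orientable of genus $\gamma$. There is a nonconstant holomorphic map $u:\Sigma\to\S^2$ of degree at most $\lfloor(\gamma+3)/2\rfloor$ (see \cite{GH}). By Hersch's lemma \cite{Hersch,LY}, after composing $u$ with a M\"obius transformation we may assume that $\int_\Sigma\varphi u\,dv=0$, where $\varphi>0$ is a first eigenfunction of $L$. Since $\int_\Sigma|\nabla u|^2\,dv=8\pi\deg u$, Lemma \ref{lem:test} and \eqref{eq:q} give
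\begin{equation}\label{eq:YY}
\lambda_2(L)|\Sigma|\le8\pi\deg u-4\pi|\chi|-4\W(\Sigma).
\end{equation}

If $\gamma=4$, then $\deg u\le3$ and $|\chi|=6$, so $\lambda_2(L)|\Sigma|\le-4\W(\Sigma)$. Assume that equality holds. Then $\deg u=3$ and $Lu=\lambda_2(L)u$. The map $u$ is harmonic, that is, $-\Delta u=|\nabla u|^2u$. Comparing the two equations gives $q-\lambda_2(L)=-|\nabla u|^2$. Thus $-\Delta-|\nabla u|^2=L-\lambda_2(L)$ has exactly one negative eigenvalue, which contradicts Theorem \ref{thm:RK}. This proves (2).

In cases (3) and (4) we have an inequality
\begin{equation}\label{eq:Lambda}
\lambda_2(L)|\Sigma|\le\Lambda-4\pi|\chi|-4\W(\Sigma).
\end{equation}
In case (3) it holds with $\Lambda=\frac{32\pi}{15}(7+|\chi|)$, by \eqref{eq:S1}. In case (4) it holds with $\Lambda=16\pi$, by \eqref{eq:YY}. The number $\theta=4\pi|\chi|/\Lambda$ equals $\frac{15|\chi|}{8(7+|\chi|)}$ and $\frac12$, respectively, and it lies in $(0,1)$. Add $\theta$ times \eqref{eq:Lambda} to $1-\theta$ times the inequality of Theorem \ref{thm:BCMN}. The constant terms cancel, and we obtain
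\[
\lambda_2(L)|\Sigma|\le-2(1+\theta)\W(\Sigma),
\]
which proves (3) and (4).
\end{proof}

\section{Examples of almost extremal surfaces in $\S^5$}\label{exa}

In this section we prove Theorem \ref{theorem2}. We wind an arbitrary immersed surface of $\R^3$ rapidly around the flat $3$-tori of $\S^5$. Such spirals go back to Nash \cite{Nash}, and Gromov \cite{Gromov} used winding around flat tori to produce immersions with small normal curvature. To reach the constant $2$ in $\S^5$, we let the three radii vary and choose them by maximizing a determinant. This device comes from the Kiefer--Wolfowitz theorem on optimal designs \cite{KW}.

\begin{lemma}\label{lem:weights}
Let $\phi=(\phi_1,\phi_2,\phi_3):\Sigma\to\R^3$ be an immersion of a surface, and let $\eta>0$. There are smooth positive functions $t_1,t_2,t_3$ on $\Sigma$ with $t_1+t_2+t_3=1$ such that the metric $g=\sum_jt_j\,d\phi_j^2$ satisfies
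\[
\sum_{j=1}^3t_j|d\phi_j|_g^4\le4+6\eta.
\]
\end{lemma}

\begin{proof}
Let $\Omega=\{t\in\R^3:t_j>0,\ \sum_jt_j=1\}$. For $t\in\Omega$ the form $g_t=\sum_jt_j\,d\phi_j^2$ is positive definite. Taking determinants with respect to a fixed metric on $\Sigma$, define
\[
\Theta(p,t)=\log\det g_t(p)+\eta\sum_{j=1}^3\log t_j.
\]
For fixed $p$, the first term is concave in $t$ and bounded above. The second term has negative definite Hessian and tends to $-\infty$ at $\partial\Omega$. So $\Theta(p,\cdot)$ has a unique critical point $t(p)\in\Omega$, which is a nondegenerate maximum. By the implicit function theorem, $t(p)$ is smooth in $p$.

Let $g=\sum_jt_j(p)\,d\phi_j^2$. The Lagrange condition at $t(p)$ reads
\[
|d\phi_j|_g^2+\frac\eta{t_j}=\mu,\qquad j=1,2,3,
\]
for some $\mu=\mu(p)$. Multiply by $t_j$ and sum. Since $\sum_jt_j|d\phi_j|_g^2=\tr_gg=2$, we get $\mu=2+3\eta$. Hence $|d\phi_j|_g^2\le2+3\eta$ for every $j$, and
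\[
\sum_jt_j|d\phi_j|_g^4\le(2+3\eta)\sum_jt_j|d\phi_j|_g^2=4+6\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem2}]
Every closed surface, orientable or not, admits an immersion $\phi$ in $\R^3$. Apply Lemma \ref{lem:weights} with $\eta=\varepsilon/7$, and put $a_j=\sqrt{t_j}$. For $R>0$ define
\[
\x_R=\big(a_1e^{iR\phi_1},\,a_2e^{iR\phi_2},\,a_3e^{iR\phi_3}\big):\Sigma\to\S^5\subset\CC^3.
\]
The differential of the $j$-th component is $(da_j+iRa_j\,d\phi_j)e^{iR\phi_j}$. So $\x_R$ is an immersion with induced metric $R^2g_R$, where
\[
g_R=g+R^{-2}\sum_jda_j^2.
\]
The metrics $R^2g_R$ and $g_R$ have the same Levi-Civita connection, and $g_R\to g$ smoothly as $R\to\infty$. For this connection we therefore have, uniformly on $\Sigma$,
\[
\nabla^2\big(a_je^{iR\phi_j}\big)=-R^2a_je^{iR\phi_j}\,d\phi_j\otimes d\phi_j+O(R).
\]
The Hessian of $\x_R$ is the second fundamental form of $\Sigma$ in $\CC^3$. Its squared norm in the induced metric is $|\sigma|^2+2$. Consequently,
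\[
|\sigma|^2+2=R^{-4}|\nabla^2\x_R|_{g_R}^2=\sum_jt_j|d\phi_j|_g^4+O(R^{-1})\le4+6\eta+O(R^{-1}).
\]
For large $R$ we obtain $|\sigma|^2<2+\varepsilon$ everywhere.

Now regard $\S^5$ as a great sphere in $\S^n$. Since $n\ge5$, embeddings form an open and dense subset of $C^\infty(\Sigma,\S^n)$, by Whitney's theorem, and so do full maps. The strict inequality $|\sigma|^2<2+\varepsilon$ persists under $C^2$-small perturbations. We thus obtain a full embedding with this property, and it satisfies
\[
\lambda_2(L)>\lambda_1(L)\ge-2-\max_\Sigma|\sigma|^2>-4-\varepsilon.
\]
The last assertion of Theorem \ref{theorem2} now follows from Theorem \ref{theorem1}.
\end{proof}

\begin{remark}
The area of $\x_R$ tends to infinity with $R$. Hence no closed surface satisfies an inequality $\lambda_2(L)|\Sigma|\le-a\W(\Sigma)+b$ for all immersions in $\S^5$ with constants $a>4$ and $b\in\R$. The coefficient of the Willmore energy in parts (1) and (2) of Theorem \ref{theoremW} is therefore optimal as well.
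\end{remark}

\end{document}
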